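\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ov}{\overline}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\ri}{\rightarrow}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Mordell-Weil groups in $\Z_l^d$-extensions]{Mordell-Weil groups of abelian varieties in $\Z_l^d$-extensions of function fields of characteristic $p$}
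\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over $\ov\bF_p$, let $l\neq p$ be an odd prime and let $A/F$ be any abelian variety. We prove that $A$ acquires no new point in almost all Kummer $\Z_l$-extensions of $F$ (for finitely many $l$ these must ramify at certain bad places). For a fixed $\Z_l^d$-extension we prove, under local conditions, that almost all quadratic twists of $A$ have a finitely generated Mordell-Weil group. The Selmer groups are not cotorsion here. We use instead a control theorem for Frobenius eigenvalues, together with monodromy over a local field of characteristic $l$.
\end{abstract}

\maketitle

\section{Introduction}
Let $F=k(C)$ be the function field of a smooth projective curve $C$ of genus $g$ over $k=\ov\bF_p$, let $l\neq p$ be a prime and let $A/F$ be a nonzero abelian variety. The field $F$ has many $\Z_l^d$-extensions $\F$. As in Mazur's work on number fields \cite{Ma}, one wants to know whether the rank of $A$ stays bounded in them. This can fail. Our aim is to show that, for $d=1$, failure is the exception, whatever $A$ is, and to obtain results of the same kind for $d>1$.

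Fix $n\ge 2g+3$ and let $B_n$ be the irreducible variety of the functions $f\in F^*$ with $n$ zeros and $n$ poles, all simple. We say that a statement holds for \emph{almost all} $f\in B_n$ if, for every $\eta>0$, there is a finite field $\bF_{q_1}$ such that, for every finite $\bF_q\supset\bF_{q_1}$, it fails for at most $\eta\,|B_n(\bF_q)|$ points of $B_n(\bF_q)$.

We call a place $v$, with inertia group $I_v$, \emph{$l$-regular} if
\[ \dim_{\bF_l}(A[l]^{ss})^{I_v}=\dim_{\Q_l}(V_lA)^{I_v}, \]
where $ss$ denotes semisimplification under the Galois group of $F$. Places of good reduction are $l$-regular, and for all but finitely many $l$ every place is (Remark \ref{RegRem}).

\begin{thm}\label{Thm1}
Assume that $l$ is odd, and let $f_0\in F^*$ have a zero or a pole at every place which is not $l$-regular. Then, for almost all $f\in B_n$,
\[ A\big(F(\sqrt[l^\infty]{f_0f}\,)\big)=A(F)\ . \]
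\end{thm}

The next statement has no hypothesis at all. It says that the towers with bounded rank are dense among all $\Z_l$-extensions.

\begin{thm}\label{Thm2}
Every cyclic extension $F'/F$ of $l$-power degree is contained in infinitely many finitely ramified $\Z_l$-extensions $\F/F$ such that $A(\F)$ has finite rank. If $l$ is odd, one can require $A(\F)=A(F')$.
\end{thm}

One can also fix the tower and let the abelian variety move. Write $A^f$ for the quadratic twist of $A$ by $f$.

\begin{thm}\label{Thm3}
Assume that $p$ and $l$ are odd. Let $\F/F$ be a finitely ramified $\Z_l^d$-extension such that each place $v$ of $F$ satisfies one of the following:
\begin{itemize}
\item[(a)] $v$ is $l$-regular and unramified in $\F$;
\item[(b)] the inertia group of $v$ is open in $Gal(\F/F)$;
\item[(c)] $A[l](F_v)=0$.
\end{itemize}
Then $A^f(\F)$ is finitely generated for almost all $f\in B_n$.
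\end{thm}

If all places are $l$-regular, this covers every finitely ramified $\Z_l$-extension and every unramified $\Z_l^d$-extension. If $A$ is an elliptic curve, it covers any finitely ramified $\F$ after a preliminary twist (Remark \ref{RegRem}). Without twisting we obtain

\begin{thm}\label{Thm4}
Let $E/F$ be a non-isotrivial elliptic curve. For all sufficiently large $l$ and every $d\ge1$ there are infinitely many finitely ramified $\Z_l^d$-extensions $\F/F$ with $E(\F)=E(F)$.
\end{thm}

\begin{rem}
No such result holds for all towers: the curve $y^2=x(x+1)(x+t^2)$ has rank $2\cdot3^m-2$ over $\ov\bF_5(t^{1/3^m})$ (see \cite{Ul3} and \cite[\S 6.4]{DT}). We do not classify the exceptions, and we say nothing about densities over a fixed finite field. In Theorem \ref{Thm4} the proof gives a positive proportion of Kummer extensions, not almost all of them.
\end{rem}

In characteristic $0$ the problem has recently been settled by Dolce and Tropeano \cite{DT}: ranks are bounded in every finitely ramified abelian tower. Much less was known over $\ov\bF_p$. Bandini and Longhi \cite{BL} prove finite generation for elliptic curves in $\Z_l$-extensions when the Selmer group over $F$ is finite and the ramified places are good places with finite $l$-power torsion. For the constant field $\ov\bF_p$ this requires rank $0$ and an unramified tower. Ellenberg, who asked when the Mordell-Weil group of a tower is finitely generated \cite[Question 1]{El}, gives a criterion in terms of the Galois action on a Selmer group \cite[Theorem 4.4]{El}, and Pacheco \cite{Pa} extends it to abelian varieties. Ulmer constructs special examples with bounded rank \cite{Ul1} and shows that root numbers often force unbounded analytic rank \cite{Ul2}. For a single cyclic twist, nonvanishing in families is the subject of Katz's book \cite{Ka}, and the diophantine stability of Mazur and Rubin \cite{MR} is a counterpart over number fields. The difficulty in our theorems is that one $f$, defined over one finite field, must work for infinitely many layers.

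Selmer groups cannot bound the rank here, since their coranks grow linearly with the degree (section \ref{Appl}). We use instead the fact that a point gives an eigenvalue of Frobenius which is a root of unity. Frobenius acts only semilinearly on the cohomology of the tower; this structure was studied by Asvin G \cite{As}, who proved that the characteristic polynomials converge $l$-adically. Our control theorem (section \ref{SecControl}) shows that a root of unity in \emph{any} high layer forces one congruence for one matrix over a finite ring of characteristic $l$. Section \ref{SecMon} shows that this congruence is rare. Three ideas are borrowed: irreducibility through the Fourier transform comes from Katz \cite{Ka}, unipotent elements are produced from a degenerate subfamily as in Venkataramana \cite{Ve}, and the use of Mahler coefficients is close in spirit to Berger and Rozensztajn \cite{BR}. The four theorems are deduced in section \ref{SecMW}.

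\section{The setting and the cohomology modules}
\subsection{Notations}

\subsubsection{Fields} We write $G_F$ for the absolute Galois group of $F$, identify places with points of $C$, and fix a generator of $\Z_l(1)$. For $f\in F^*$ let $\kappa_f\colon G_F\ri\Z_l$ be its Kummer character and, if $p$ is odd, $\varepsilon_f$ its quadratic character. Euler's function is $\phi$.

\subsubsection{Abelian varieties} Put $T=T_lA$ and $V=V_lA$. We fix a finite set of places $\Sigma$ outside which $A$ has good reduction with the same $p$-rank as $A$.

For $v\notin\Sigma$, \emph{reduction at a place over $v$ is injective on $A(\ov F)_{tor}$}. Indeed, on the $m$-torsion it is a surjection between groups of the same order.

\begin{rem}\label{RegRem}
For almost all $l$ the module $A[l]$ is semisimple over a global field of definition \cite{Za}, hence also under the normal subgroup $G_F$. Moreover $\dim A[l]^{I_v}=\dim V^{I_v}$ when $l$ is prime to the order of the component group at $v$. So all places are $l$-regular for large $l$.

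If $A$ is an elliptic curve, $l$ is odd and $A[l]^{I_v}\neq0$, then $I_v$ acts unipotently on $A[l]$, and a quadratic twist ramified at $v$ satisfies (c). So for $p$ odd some twist of $A$ satisfies the hypothesis of Theorem \ref{Thm3}.
\end{rem}

\subsubsection{Functions} Let $\ov B$ be the variety of pairs $(D',f)$, where $D'$ is an effective divisor of degree $n$ and $0\neq f\in H^0(C,\ol(D'))$, such that $D'$ and $D:=D'+{\rm div}\,f$ are both reduced and disjoint from $\Sigma$. It is open in a vector bundle over ${\rm Sym}^nC$, hence smooth and irreducible. Let $B\subset\ov B$ be the open set where $D\cap D'=\emptyset$. It is dense and open in $B_n$, so it gives the same notion of ``almost all''. Put $\Pi=\pi_1(B)$, and let $\mu$ be its Haar measure of mass $1$.

We use the Chebotarev theorem in the following form. Take a locally constant sheaf of finite modules on a model of $B$ over a finite field. Once $\bF_q$ contains a suitable finite field, the Frobenius classes of the points of $B(\bF_q)$ lie in the image of $\Pi$, and they become equidistributed there as $q\ri\infty$.

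\subsubsection{Sheaves} We use constructible sheaves with coefficients in a local field $L$ of residue characteristic $l$, and $L$ may itself have characteristic $l$. The six operations, duality, the Euler characteristic formula, perverse sheaves and the Fourier transform are all obtained from the finite quotients of $\ol_L$, in the same way for both kinds of $L$ (see \cite[\S 6]{BS}, \cite[\S 2]{KL}). If $\M$ is a finitely ramified representation of $G_F$, we write $j_*\M$ for its middle extension and $H^1(C,\M)$ for $H^1(C,j_*\M)$.

\subsection{The two families}\label{Families}
Let $\G\simeq\Z_l^d$, and let $\chi_0\colon G_F\ri\G$ be a finitely ramified homomorphism for which every place satisfies (a), (b) or (c); here (b) means that $\chi_0(I_v)$ is open in $\G$. Let $S$ be the set of places not satisfying (a), and enlarge $\Sigma$ to contain $S$. To $f\in B$ we attach an abelian variety $A_f$ and a surjection $\chi_f\colon G_F\ri\G$ in one of two ways.
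\begin{itemize}
\item[{\bf K.}] Here $\G=\Z_l$ and $e\ge0$ is a fixed integer, with $\chi_0$ surjective if $e>0$. Put $A_f=A$ and $\chi_f=\chi_0+l^e\kappa_f$.
\item[{\bf T.}] Here $p,l$ are odd and $\chi_0$ is surjective. Put $A_f=A^f$ and $\chi_f=\chi_0$.
\end{itemize}
Let $\F_f$ be the extension cut out by $\chi_f$ and let $V_f=V_lA_f$. A finite order character $\psi\colon\G\ri\ov\Q_l^{\,*}$ is seen as a character of $G_F$ through $\chi_f$.

\begin{defin}
The character $\psi$ is \emph{exceptional} for $f$ if Frobenius has a root of unity as an eigenvalue on $H^1(C,V_f\otimes\psi)$.
\end{defin}

Here $A_f$ and the cyclic cover given by $\psi$ are descended to some finite field; the choice does not matter.

\begin{lemma}\label{Points}
If $\psi$ occurs in $A_f(\F_f)\otimes\ov\Q_l$, then it is exceptional.
\end{lemma}

\begin{proof}
Let $F'=k(C')$ be the extension cut out by $\psi$. Since $k$-points of abelian varieties are torsion, the Lang-N\'eron theorem shows that $A_f(F')$ is finitely generated modulo torsion. So the Kummer map embeds $A_f(F')\otimes\Q_l$ in $H^1(C',V_f)$, and a power of Frobenius fixes the image. The representation $A_f(F')\otimes\Q$ is rational, hence contains $\psi^{-1}$ too. The $\psi^{-1}$-part of $H^1(C',V_f)$ is $H^1(C,V_f\otimes\psi)$.
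\end{proof}

\subsection{The module $M_f$}\label{Module}
The extension $\F_f$ need not be stable under any Frobenius, so we enlarge it. Let $\G_S$ be the maximal abelian pro-$l$ quotient of $\pi_1(C-S)$, a free $\Z_l$-module of finite rank. Put
\[ \tG=\G_S\times\Z_l(1),\qquad \Lambda=\Z_l[[\tG]], \]
and let $I$ be the augmentation ideal. On $U_f=C-S-D-D'$ the tautological map and $\kappa_f$ give a homomorphism $\pi_1(U_f)\ri\tG$, which makes each finite $\Lambda$-module $R$ a locally constant sheaf. The map $\chi_f$ is the composite of this homomorphism with a surjection $\lambda\colon\tG\ri\G$ independent of $f$.

Let $\T_f$ be the sheaf $j_*T_lA_f$ on $U_f$. Its stalks are saturated in $T_lA_f$, so $\T_f/l$ has no sections with finite support. Consider the groups
\[ H^i\big(C-D',(\T_f\otimes R)_!\big), \]
where $!$ denotes extension by zero across $S\cup D$. They vanish for $i=0$ because $D\neq\emptyset$, and for $i=2$ because $C-D'$ is affine. Thus $H^1$ is an exact functor of $R$, and it equals $M_f\otimes_\Lambda R$ for a free $\Lambda$-module $M_f$ of finite rank $N$.

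As $f$ varies, the $M_f$ are the stalks of a lisse sheaf on $B$. Indeed the divisors $D,D'$ are \'etale over $B$ and our sheaves are tame along them, while elsewhere they are \'etale locally pulled back from $C$; so they are locally acyclic over $B$ (see \cite[Th.\ finitude, Appendice]{SGA}). We get a continuous homomorphism $\Pi\ri GL_N(\Lambda)$.

Take $\bF_q$ so large that $C$, $A$, the points of $\Sigma$ and a base point of $C-\Sigma$ are defined over it. The pointed covers of $C-S$ and of $\mathbb G_m$ with groups $\G_S$ and $\Z_l(1)$ descend to $\bF_q$. Hence, for $f\in B(\bF_q)$, Frobenius acts on $M_f$, and in a basis it has the form
\[ \Phi(x)=G\,\sigma(x),\qquad G\in GL_N(\Lambda), \]
where $\sigma$ comes from the action of Frobenius on $\tG$. Given $c\ge1$, we have $\sigma\equiv1 \pmod{l^c}$ on $\tG$ as soon as $\bF_q$ contains a suitable finite field.

Assume this congruence. Then $\sigma$ is trivial on $\Lambda/(l,I^s)$ for $s\le l^c$, and $G$ modulo $(l,I^s)$ represents the Frobenius class of $f$ in a sheaf of $\Lambda/(l,I^s)$-modules. If $\psi$ has order $l^m$ and
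\[ r=l^{\max(m-c,0)}, \]
then $\psi\lambda\sigma^r=\psi\lambda$, so $\Phi^r$ acts linearly on $M_{f,\psi}:=M_f\otimes_{\psi\lambda}\ov\Q_l$. The space $H^1(C,V_f\otimes\psi)$ is the image of $H^1_c(U_f)\ri H^1(U_f)$, and this map factors through $M_{f,\psi}$. Therefore, \emph{if $\psi$ is exceptional, $\Phi^r$ has a root of unity as an eigenvalue on $M_{f,\psi}$}.

\section{Auxiliary lemmas}
The three lemmas of this section involve no geometry. The valuation of a vector, a matrix or a polynomial is the least valuation of its entries or coefficients. For a function $y$ on $\mathbb N$ put $\partial y(i)=y(i+1)-y(i)$, and let $y_a=\partial^ay(0)$ be its Mahler coefficients.

\begin{lemma}\label{Mahler}
Let $\ord$ be a valuation on $\ov\Q_l$ proportional to the usual one, and let $s>0$. Let $G(i)$, $i\in\mathbb N$, be integral square matrices, periodic modulo $r$. Assume that $\ord G_a\ge2sa$ for all $a$, and that $\ord(\xi-1)>s$ whenever $\xi^r=1$. If $\zeta$ is a unit and $\zeta^r$ is an eigenvalue of $G(0)G(1)\cdots G(r-1)$, then
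\[ \ord\det(\zeta-G(0))\ge s\ . \]
\end{lemma}

\begin{proof}
Let $y(0)$ be a row eigenvector for $\zeta^r$, and define $y(i)$ by
\[ \zeta\, y(i+1)=y(i)G(i)\ . \]
The function $y$ has period $r$, so it is a linear combination of the functions $\xi^i$ with $\xi^r=1$. These have Mahler coefficients $(\xi-1)^a$. Hence $\ord y_a-sa\ri\infty$, and we can fix an $a$ where this quantity is least. Apply $\partial^a$ to the recursion. Leibniz's rule gives
\[ \zeta(y_a+y_{a+1})=\sum_{b=0}^a\sum_{j=0}^b\binom ab\binom bj\,y_{a-b+j}\,G_b\ . \]
By the choice of $a$ we have $\ord y_{a+1}\ge\ord y_a+s$ and
\[ \ord(y_{a-b+j}G_b)\ge\ord y_a-sb+2sb\ . \]
So $\ord\big(y_a(\zeta-G(0))\big)\ge\ord y_a+s$. Now multiply by the adjugate of $\zeta-G(0)$.
\end{proof}

\begin{lemma}\label{NoForced}
Let $\cG\subset GL(H)$ be an absolutely irreducible group over a field $L$. Let $\Theta\subset End(H)$ be a set with $\Theta\cdot\Theta=0$ whose span contains an operator of rank one. Then there are $\theta_1,\dots,\theta_R$, each conjugate under $\cG$ to an element of $\Theta$, such that for all $h\in\cG$ and $z\in\ov L^*$ the polynomial
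\[ \det\big(z-h(1+a_1\theta_1)\cdots(1+a_R\theta_R)\big) \]
in $a_1,\dots,a_R$ is not zero.
\end{lemma}

\begin{proof}
Work over $\ov L$. Let $\cG_1$ be the group generated by the $\cG$-conjugates of the groups $1+\ov L\theta$, $\theta\in\Theta$. It is closed and connected, and it is the product of finitely many of them \cite[Proposition 2.2]{Bo}. So we must show that some element of $h\cG_1$ does not have the eigenvalue $z$.

By Clifford's theorem $H$ is a semisimple $\cG_1$-module, and $\cG$ permutes its isotypic components $H_i$ transitively. The group $\cG_1$ contains a transvection, which is nontrivial on exactly one irreducible summand. Hence each $H_i$ is irreducible, and $\cG_1$ contains a transvection $1+\delta_i\otimes\varphi_i$ with $0\ne\delta_i\in H_i$ and $0\neq\varphi_i\in H_i^\vee$.

Choose $h'\in h\cG_1$ with $\ker(z-h')$ of least dimension, and suppose this kernel is not zero. Then $z$ is an eigenvalue of $h'$ on the sum of the $H_i$ in some cycle of the permutation given by $h'$. Take a vector $x$ and a covector $y$, nonzero and supported on this cycle, with $h'x=zx$ and $yh'=zy$. Both have a nonzero component at each index $i$ of the cycle. Fix such an $i$. The functions $\gamma\mapsto y(\gamma\delta_i)$ and $\gamma\mapsto\varphi_i(\gamma^{-1}x)$ are nonzero on the irreducible variety $\cG_1$. So some conjugate $1+\delta\otimes\varphi\in\cG_1$ has $y(\delta)\varphi(x)\neq0$. Since $y(h'\delta)\neq0$, the vector $h'\delta$ is not in the image of $z-h'$. Therefore
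\[ \ker\big(z-h'(1+\delta\otimes\varphi)\big)=\ker(z-h')\cap\ker\varphi\ . \]
This space does not contain $x$, which contradicts the choice of $h'$.
\end{proof}

\begin{lemma}\label{Small}
Let $L$ be a local field of characteristic $l$, and let $t\in L$ with $0<w:=\ord(t-1)<\infty$. Let $Q\in L[a_1,\dots,a_R]$ have degree at most $N$ in each variable, with $\ord Q\le s_0$. Substitute
\[ a_i=\sum_{j=1}^Je_{ij}\,(t^{-j}-t^j), \]
where the $e_{ij}\in\bF_l$ are independent and uniformly distributed. Then the probability that $\ord Q(a)\ge s_0+2wRN(J+1)$ is at most $RNl^{-J}$.
\end{lemma}

\begin{proof}
The element $t^{-j}-t^j$ is the product of $t^{-1}-t$, which has valuation at most $2w$, and a monic polynomial over $\bF_l$ of degree $j-1$ in $t+t^{-1}-2$, which has valuation $2w$. So distinct choices of $(e_{ij})_j$ give values of $a_i$ whose difference has valuation at most $2wJ$. In particular at most one of them satisfies $\ord(a_i-x)\ge 2w(J+1)$, for a given $x\in\ov L$.

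If $R=1$, then $\ord Q(a)-\ord Q$ is the sum of the $\ord(a-x)$ over the integral roots $x$ of $Q$. So it is less than $2wN(J+1)$ outside an event of probability at most $Nl^{-J}$. In general, substitute the variables one at a time, and apply this each time to a coefficient of least valuation.
\end{proof}

\section{Control theorem for Frobenius eigenvalues}\label{SecControl}
Let $l^b$ be the largest power of $l$ not exceeding $N$. Choose a finite subfield $\bF'$ of the residue field of $\ov\Q_l$ which contains $\bF_{l^{N!}}$ and the $p$-th roots of unity, and over which the Jordan-H\"older factors of $A[l]$ are absolutely irreducible. Put
\[ \ol=\bF'[[\varpi]],\qquad \pi=\varpi^{l^b},\qquad \cZ=\bF'^*\cdot(1+\varpi)^{\Z_l}\subset\ol^*\ . \]
Let $\U$ be the set of surjections $u\colon\G\ri\Z_l$. Both $\cZ$ and $\U$ are compact. Each $u$ gives a homomorphism $\Lambda\ri\ol$, written $x\mapsto x_u$, which sends $\gamma\in\tG$ to $(1+\pi)^{u\lambda(\gamma)}$.

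\begin{thm}\label{Control}
Let $s>N$ be an integer and let $l^c>2s$. Let $f\in B(\bF_q)$, and assume $\sigma\equiv1\pmod{l^c}$. Let $\psi$ have order $l^m$ with $\phi(l^m)\ge2s$. If $\zeta$ is a root of unity and $\zeta^r$ is an eigenvalue of $\Phi^r$ on $M_{f,\psi}$, then
\[ \det(z-G_u)\equiv0\pmod{\pi^s} \]
for some $u\in\U$ and some $z\in\cZ$ with the same residue as $\zeta$.
\end{thm}

The conclusion does not involve $m$, and it depends only on $G$ modulo $(l,I^s)$.

\begin{proof}
Write $\psi=\xi^u$, with $\xi$ a primitive $l^m$-th root of unity and $u\in\U$. Normalize the valuation by $\ord(\xi-1)=1$, so that $\ord l\ge2s$. The matrices $G(i)=\psi\lambda(\sigma^iG)$ have period $r$, and $\Phi^r$ acts on $M_{f,\psi}$ by $G(0)\cdots G(r-1)$.

Let $(\gamma_i)$ be a basis of $\tG$. Filter $\Lambda$ by giving weight $1$ to each $\gamma_i-1$ and weight $2s$ to $l$; then $\ord\psi\lambda(x)$ is at least the weight of $x$. We have
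\[ (\sigma-1)\gamma_i=\gamma_i\,(\gamma'^{\,l^c}-1)\in I^{l^c}+lI \]
for some $\gamma'\in\tG$, and this has weight at least $2s+1$. Hence $\sigma-1$ raises weights by at least $2s$, and the Mahler coefficient $G_a=\psi\lambda((\sigma-1)^aG)$ has valuation at least $2sa$. Moreover every $r$-th root of unity differs from $1$ by an element of valuation at least $l^c$. So Lemma \ref{Mahler} gives
\begin{equation}\label{Cong} \ord\det(\zeta-G(0))\ge s\ . \end{equation}

Since $s>N$, some eigenvalue $\alpha$ of $G(0)$ has $\ord(\alpha-\zeta)>1$. This $\alpha$ has degree at most $N$ over $\Q_l(\xi)$. Write $\zeta=\omega\zeta'$, with $\omega$ of order prime to $l$ and $\zeta'$ of order $l^{m'}$. The residue of $\omega$ is that of $\alpha$, so it lies in $\bF'$. If $m'>m$, then $\ord(\alpha-\omega)=l^{m-m'}$; as $\Q_l(\xi,\omega)/\Q_l(\xi)$ is unramified, this forces $l^{m'-m}\le N$. So in all cases $\zeta'$ is a power of an $l^b$-th root $\xi'$ of $\xi$. Finally $l\in(\xi-1)^s$, hence $\xi'\mapsto1+\varpi$ gives an isomorphism
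\[ W(\bF')[\xi']/(\xi-1)^s\simeq\ol/\pi^s\ . \]
It carries \eqref{Cong} to the stated congruence.
\end{proof}

\section{Monodromy}\label{SecMon}
Let $L$ be a local field of residue characteristic $l$ containing the $p$-th roots of unity. Let $\M$ be an absolutely irreducible representation of $\pi_1(C-\Sigma)$ over $L$, and let $\rho\neq1$ be a tame rank one local system on $\mathbb G_m$. We write $\rho(f)$ for its pullback by a function $f$. The spaces
\[ H(\M,\rho)=H^1(C,\M\otimes\rho(f)),\qquad f\in B, \]
form a lisse sheaf on $B$, as in section \ref{Module}, that is, a representation of $\Pi$. Inertia at the zeros of $f$ acts by nontrivial scalars, so $H^0$ and $H^2$ vanish and
\begin{equation}\label{Dim} \dim H(\M,\rho)=(2g-2+2n)\dim\M+\deg{\rm cond}(\M)\ . \end{equation}

\subsection{Irreducibility}

\begin{prop}\label{Irred}
The representation $H(\M,\rho)$ is absolutely irreducible.
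\end{prop}

\begin{proof}
Fix $D'$ and let $P=H^0(C,\ol(D'))$, so that $P\cap B$ is dense and open in $P$. As $D'$ is very ample, the punctured cone $Z$ over $C$ is closed in $P^\vee-\{0\}$. Let $\mathcal N$ be the middle extension to $Z$ of $\M\otimes\rho^{-1}(\langle\,\cdot\,,1\rangle)$, where $1\in P$ is the constant function. Then $\mathcal N[2]$ is a simple perverse sheaf on $Z$. Locally over $C$ we have $Z=C\times\mathbb G_m$, and $\mathcal N$ is the external product of a middle extension with $\rho^{-1}$. Since $\rho\neq1$, its extension by zero to the blow-up of the vertex equals its derived direct image, and so the same holds on $P^\vee$. Thus the extension by zero of $\mathcal N[2]$ to $P^\vee$ is simple perverse. So is its Fourier transform on $P$ (\cite[1.2.2.1, 1.3.2.3]{La}).

We compute this transform over $P\cap B$ by integrating first along the fibres of $Z\ri C$. Let $\mathcal L$ be the Artin-Schreier sheaf. Over a zero of $f$ we get $H_c^*(\mathbb G_m,\rho^{-1})=0$. Elsewhere take $\langle\,\cdot\,,f\rangle$ as the coordinate on the fibre. The integrand becomes
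\[ j_*(\M\otimes\rho(f))\boxtimes(\rho^{-1}\otimes\mathcal L), \]
and $H_c^*(\mathbb G_m,\rho^{-1}\otimes\mathcal L)$ has dimension one. Hence the transform restricts to a shift of $H(\M,\rho)$, which is therefore irreducible already on $P\cap B$. The same argument applies over every finite extension of $L$.
\end{proof}

\subsection{Unipotent elements}
Fix a function $f^\flat$ with $n-1$ simple zeros and $n-1$ simple poles, all outside $\Sigma$, and let $D^\flat$ be its polar divisor. The pairs $(D^\flat+x,f^\flat)$ form a smooth curve $Y\subset\ov B$, isomorphic to an open subset of $C$. Along $Y$ a zero and a pole have collided at $x$.

The order of vanishing along $Y$ is a discrete valuation of $k(B)$ whose residue field is purely transcendental over $k(Y)=F$. Let $\Delta$ be a decomposition group for it. We have a homomorphism $\Delta\ri\Pi$ and a surjection $\Delta\ri G_F$, and neither depends on $\M$ or $\rho$. Put $\M^\flat=\M\otimes\rho(f^\flat)$.

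\begin{prop}\label{Unip}
Let $\Delta_0\subset\Delta$ be a closed normal subgroup acting trivially on $\M^\flat$. Let $\tau\in\Delta$ be central modulo $\Delta_0$ and act on $\M^\flat$ as a scalar $t$ with $t^2\neq1$. Then there are endomorphisms $\theta_\nu$ of $H=H(\M,\rho)$, for $\nu\in\Delta_0$, such that:
\begin{itemize}
\item[{\bf 1.}] the commutator $[\nu,\tau^j\nu\tau^{-j}]$ acts on $H$ as $1+(t^{-j}-t^j)\theta_\nu$ for every $j$;
\item[{\bf 2.}] all products $\theta_\nu\theta_{\nu'}$ vanish, and the span of the $\theta_\nu$ contains an operator of rank one.
\end{itemize}
\end{prop}

\begin{proof}
\emph{A flag in $H$.} Extend $j_*\M\otimes\rho(f)$ by zero across $D\cup D'$ to a sheaf on $C\times\ov B$. Let $H_2$ be its first cohomology group on the fibre over the geometric generic point $x$ of $Y$. On that fibre the sheaf is $j_*\M^\flat$ extended by zero across $x$, so we have an exact sequence of $G_F$-modules
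\begin{equation}\label{Ext} 0\ri H_1\ri H_2\ri H^\flat\ri0,\qquad H_1=\M^\flat,\quad H^\flat=H^1(C,\M^\flat), \end{equation}
with trivial action on $H^\flat$. By \eqref{Dim}, $H^\flat\neq0$ and $\dim H=\dim H^\flat+2\dim\M$.

The specialization map $H_2\ri H$ is $\Delta$-equivariant. It is injective, by the Leray spectral sequence, provided the nearby cycles in degree $0$ coincide with the sheaf on the special fibre. Outside $D\cup D'$ this holds by local acyclicity. At a point of $D\cup D'$ the Milnor fibre is connected and the sheaf is a local system extended by zero from a proper open subset of it, so it has no nonzero section, as required.

The same construction for $(\M^\vee,\rho^{-1})$ gives subspaces $H_1^*\subset H_2^*$ of the Poincar\'e dual $H^*$ of $H$. Cup products commute with specialization, so the pairing on $H_2\times H_2^*$ is pulled back from the perfect pairing between $H^\flat$ and its dual. Counting dimensions, $H_1=(H_2^*)^\perp$ and $H_2=(H_1^*)^\perp$. Thus $H_1\subset H_2\subset H$ is a $\Delta$-stable flag with quotients $\M^\flat,H^\flat,\M^\flat$. An element $\nu\in\Delta_0$ acts by a matrix
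\[ \begin{pmatrix}1&\alpha_\nu&*\\0&1&\beta_\nu\\0&0&1\end{pmatrix},\qquad \alpha_\nu\colon H^\flat\ri\M^\flat,\quad\beta_\nu\colon\M^\flat\ri H^\flat\ . \]
The maps $\alpha_\nu$ and $\beta_\nu$ are additive in $\nu$. Conjugation by $\tau$ multiplies them by $t$ and $t^{-1}$ respectively. Put $\theta_\nu=\alpha_\nu\beta_\nu\in Hom(H/H_2,H_1)\subset End(H)$. Products of such operators vanish, and {\bf 1} follows from
\[ [\nu,\nu']=1+\alpha_\nu\beta_{\nu'}-\alpha_{\nu'}\beta_\nu\ . \]

\emph{The $\alpha_\nu$ have no common kernel.} The group $H_2$ classifies $j_*\M^\flat$-torsors on $C$ with a trivialization at $x$. So the connecting map $H^\flat\ri H^1(G_F,\M^\flat)$ of \eqref{Ext} is, up to sign, restriction to the generic point, which is injective. Hence a nonzero $y\in H^\flat$ gives a nonzero class in $H^1(\Delta,\M^\flat)$, represented by a cocycle which is $\nu\mapsto\alpha_\nu(y)$ on $\Delta_0$. This restriction cannot vanish. Indeed $H^1(\Delta/\Delta_0,\M^\flat)=0$, because the central element $\tau$ acts as a scalar different from $1$.

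Applying this to $H^*$ and transposing, we see that some $\beta_{\nu'}$ is nonzero. Consequently some $\alpha_\nu\beta_{\nu'}$ is nonzero.

\emph{An operator of rank one.} The span of the $\theta_\nu$ contains
\[ \theta_{\nu\nu'}-\theta_\nu-\theta_{\nu'}=\alpha_\nu\beta_{\nu'}+\alpha_{\nu'}\beta_\nu\ . \]
Replacing $\nu'$ by $\tau\nu'\tau^{-1}$, it also contains $t^{-1}\alpha_\nu\beta_{\nu'}+t\alpha_{\nu'}\beta_\nu$. As $t\neq t^{-1}$, it is the span of all the $\alpha_\nu\beta_{\nu'}$. Since $\Delta_0$ is normal, the span of the $\alpha_\nu$ is stable under left multiplication by $G_F$, hence by $End(\M^\flat)$ (Burnside's theorem). So the $\theta_\nu$ span a nonzero left ideal of $End(\M^\flat)$, and such an ideal contains an operator of rank one.
\end{proof}

\subsection{Coefficients of characteristic $l$}
We return to the families {\bf K} and {\bf T}. For $h\in\Pi$ and $u\in\U$ let $h_u\in GL_N(\ol)$ be the image of the matrix of $h$. Put
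\[ X_s=\{h\in\Pi:\ \det(z-h_u)\equiv0\!\!\pmod{\pi^s}\ \text{ for some }u\in\U,\ z\in\cZ\}\ . \]

\begin{prop}\label{Rare}
One has $\mu(X_s)\ri0$ as $s\ri\infty$.
\end{prop}

\begin{proof}
Let $L=\bF'((\varpi))$, with $\ord\pi=1$.

\emph{Reduction to irreducible coefficients.} Let $W$ run through the Jordan-H\"older factors of $A[l]\otimes\bF'$. We have $(j_*T)/l\subset j_*A[l]$, and $j_*A[l]\otimes\bF'$ has a filtration whose quotients embed in the sheaves $j_*W$. The places outside $S$ are $l$-regular, so a comparison of stalks shows that on $C-S$ all these inclusions are equalities. Hence $M_f\otimes\bF'$ is an iterated extension of the free $\bF'[[\tG]]$-modules $M_W$ obtained by using $j_*W$ instead of $j_*T$ in section \ref{Module}. Therefore
\[ \det(z-h_u)=\prod_W P_W(h,u,z),\qquad P_W(h,u,z)=\det(z-h\mid M_W\otimes_uL), \]
and each $P_W$ is a continuous function $\Pi\times\U\times\cZ\ri\ol$.

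Put $\M_u=W\otimes(1+\pi)^{u\chi_0}$. Define $\rho_u$ by $\rho_u(f)=(1+\pi)^{ul^e\kappa_f}$ in case {\bf K} and $\rho_u(f)=\varepsilon_f$ in case {\bf T}. In both cases $\rho_u\neq1$. We also have $\M_u^{I_v}=0$ for $v\in S$. Under (b), this is because $I_v$ has finite image on $W$ and infinite image under the character. Under (c), the prime-to-$l$ part of $I_v$ has no invariants in $A[l]$, since the quotient is a pro-$l$ group; so it has none in $W$. Thus extension by zero, middle extension and derived direct image agree at the points of $S\cup D\cup D'$, and
\[ M_W\otimes_uL=H(\M_u,\rho_u)\ . \]

\emph{Random words.} Fix $W$ and $u_0\in\U$. Let $\Delta_0$ be the intersection of the kernels on $\Delta$ of $W$, of $\chi_{f^\flat}$ and (in case {\bf T}) of $\varepsilon_{f^\flat}$. Since $\chi_{f^\flat}$ is surjective, there is $\tau\in\Delta$ with $u_0\chi_{f^\flat}(\tau)\neq0$ which is trivial on $W$ and (in case {\bf T}) under $\varepsilon_{f^\flat}$. It is central modulo $\Delta_0$, and it acts on $\M_u^\flat$ as the scalar $t_u=(1+\pi)^{u\chi_{f^\flat}(\tau)}$. For $u$ in a neighbourhood of $u_0$, the number $w=\ord(t_u-1)$ is finite and constant. As $1+\pi\ol$ has no torsion, Proposition \ref{Unip} applies to all these $u$.

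Apply Proposition \ref{Irred} and Lemma \ref{NoForced} at $u_0$. The resulting operators have the form $y_i\theta_{\nu_i}y_i^{-1}$, with $y_i\in\Pi$ and $\nu_i\in\Delta_0$. Call \emph{word} an element
\[ x=\prod_{i=1}^R\ y_i\Big(\prod_{j=1}^J[\nu_i,\tau^j\nu_i\tau^{-j}]^{e_{ij}}\Big)y_i^{-1}\ \in\Pi,\qquad 0\le e_{ij}<l\ . \]
For every $u$ near $u_0$, Proposition \ref{Unip} gives
\[ P_W(hx,u,z)=Q_{h,u,z}(a_1,\dots,a_R),\qquad a_i=\sum_je_{ij}(t_u^{-j}-t_u^j), \]
where $Q_{h,u,z}$ is a polynomial of degree at most $N$ in each variable, independent of the word.

Each $Q_{h,u_0,z}$ is nonzero, and each $a_i$ takes infinitely many values as $J$ grows. So for every $(h,z)$ some word satisfies $P_W(hx,u_0,z)\neq0$. Now $P_W$ is continuous and $\Pi\times\cZ$ is compact. After shrinking the neighbourhood of $u_0$, we find $s_0$ such that for every $(h,u,z)$ some word satisfies $\ord P_W(hx,u,z)\le s_0$. The $a_i$ are integral, so $\ord Q_{h,u,z}\le s_0$.

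Apply Lemma \ref{Small} for each $h$ and integrate over $\Pi$. Since $\mu$ is invariant under translation by the words, we get
\[ \mu\{h:\ \ord P_W(h,u,z)\ge s_0+2wRN(J+1)\}\le RNl^{-J} \]
for all $J$, all $z\in\cZ$ and all $u$ near $u_0$.

\emph{Conclusion.} There are finitely many $W$, and $\U$ is compact. So there are $c_1,c_2>0$ such that, for each pair $(u,z)$, the set where $\det(z-h_u)\equiv0\pmod{\pi^s}$ has measure at most $c_1l^{-c_2s}$. If $l^j\ge s$, then $(1+\pi)^{l^j}\equiv1\pmod{\pi^s}$. So this set depends only on $u$ modulo $l^j$, on the residue of $z$, and on the exponent of $1+\varpi$ in $z$ modulo $l^{j+b}$. This leaves $O(s^{d+1})$ sets, and $\mu(X_s)=O(s^{d+1}l^{-c_2s})$.
\end{proof}

\subsection{Coefficients of characteristic $0$}
The same tools handle a single character.

\begin{prop}\label{Single}
In case {\bf K}, let $\psi$ be a finite order character with $\psi^{2l^e}\neq1$. Then $\psi$ is not exceptional for almost all $f$.
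\end{prop}

\begin{proof}
Over a large finite extension $L/\Q_l$, the representation $V\otimes\psi\chi_0$ is a direct sum of absolutely irreducible ones $\M$ \cite[3.4.1(iii)]{De}. Then $H^1(C,V\otimes\psi)$ is the sum of the $H(\M,\rho)$, where $\rho(f)=\psi(l^e\kappa_f)$.

Let $\Delta_0$ be the kernel of the action on $\M^\flat$, and let $\tau$ lift a generator of tame inertia at a zero of $f^\flat$. It acts as a scalar $t$ with $t^2\neq1$. By Proposition \ref{Unip}, the compact image of $\Pi$ in $GL(H(\M,\rho))$ contains the groups $1+\Z_l(t^{-1}-t)\theta_\nu$ and their conjugates. A nonzero polynomial vanishes on a null subset of $\Z_l^R$. Hence Proposition \ref{Irred}, Lemma \ref{NoForced} and the invariance of $\mu$ show that, for each $z$, the set of $h\in\Pi$ with eigenvalue $z$ is null.

Only finitely many roots of unity have degree at most $N$ over $L$. So the set of $h$ whose characteristic polynomial vanishes modulo $l^j$ at one of them has measure tending to $0$ with $j$. Now apply the Chebotarev theorem to a stable lattice in $H^1(C,V\otimes\psi)$ modulo $l^j$.
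\end{proof}

\section{Mordell-Weil groups}\label{SecMW}

\begin{thm}\label{Main}
Consider either family, and let $\eta>0$. There are $m_0$ and $\bF_{q_1}$ such that, for every finite $\bF_q\supset\bF_{q_1}$, at most $\eta\,|B(\bF_q)|$ points $f\in B(\bF_q)$ have an exceptional character of order at least $l^{m_0}$.
\end{thm}

\begin{proof}
By Proposition \ref{Rare} there is $s>N$ with $\mu(X_s)<\eta$. Choose $m_0$ and $c$ with $\phi(l^{m_0})\ge2s$ and $l^c>2s$, and take $\bF_{q_1}$ such that $\sigma\equiv1\pmod{l^c}$. The set $X_s$ is the preimage of a union of conjugacy classes in the finite group $GL_N(\Lambda/(l,I^s))$. If $f$ has an exceptional character of order at least $l^{m_0}$, its Frobenius class lies in this union by Theorem \ref{Control}. After enlarging $\bF_{q_1}$, the Chebotarev theorem gives the bound.
\end{proof}

\subsection{Varying the $\Z_l$-extension}\label{CaseK}
In case {\bf K}, put $e'=e$ if $l$ is odd and $e'=e+1$ if $l=2$. Let $F_{e'}$ be the layer of degree $l^{e'}$ of $\F_f$. Combine Theorem \ref{Main} with Proposition \ref{Single}, applied to the finitely many characters of order strictly between $l^{e'}$ and $l^{m_0}$. We find that, for almost all $f$, no character of order greater than $l^{e'}$ is exceptional.

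Take such an $f$, a point $P\in A(\F_f)$ and $\gamma\in Gal(\F_f/F_{e'})$. By Lemma \ref{Points}, $\gamma P-P$ is torsion. But $\gamma$ belongs to the inertia group of a zero $v$ of $f$, so $\gamma P-P$ reduces to $0$ at $v$. Since $v\notin\Sigma$, we get $\gamma P=P$. Hence
\begin{equation}\label{Stable} A(\F_f)=A(F_{e'})\qquad\text{for almost all }f\ . \end{equation}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Take $\chi_0=\kappa_{f_0}$ and $e=0$. Every place satisfies (a) or (b), so \eqref{Stable} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $[F':F]=l^e$. The groups $\G_S$ are free over $\Z_l$, so $F'$ is cut out modulo $l^e$ by a finitely ramified $\chi_1\colon G_F\ri\Z_l$. By weak approximation we can choose $f_0$ so that $\chi_0=\chi_1+l^e\kappa_{f_0}$ is ramified at all the bad places of $A$. Then every place satisfies (a) or (b), each $\F_f$ contains $F'$, and \eqref{Stable} applies. The good $f$ are Zariski dense in $B$, and $\F_f$ determines the support of ${\rm div}\,f$. So we obtain infinitely many extensions.
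\end{proof}

\subsection{Varying the twist}

\begin{proof}[Proof of Theorem \ref{Thm3}]
By Theorem \ref{Main} and Lemma \ref{Points}, for almost all $f$ there is a finite subextension $F'$ of $\F/F$ such that $A^f(\F)/A^f(F')$ is torsion. The group $A^f(\F)$ is the subgroup of $A(\F(\sqrt f))$ where the involution of $\F(\sqrt f)/\F$ acts by $-1$. This involution lies in the inertia group of a zero of $f$, hence it fixes all torsion points. So the torsion of $A^f(\F)$ is killed by $2$.

It follows that $2A^f(\F)\subset A^f(F')$, and that the $F'/k$-trace of $A^f$ is zero. By the Lang-N\'eron theorem $A^f(F')$ is finitely generated, and therefore so is $A^f(\F)$.
\end{proof}

\subsection{Varying the $\Z_l^d$-extension}
When $d>1$, some $u\in\U$ kill the inertia group of a ramified place, and the stalk there contributes eigenvalues which may lie in $\cZ$. We avoid them by prescribing their residues.

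\begin{proof}[Proof of Theorem \ref{Thm4}]
Let $l\ge7$ be so large that $l\neq p$, all places are $l$-regular and $G_F$ acts on $E[l]$ through the whole of $SL_2(\bF_l)$ \cite{Ig}. Replace $B$ by the open subset of $B^d$ of the tuples $f=(f_1,\dots,f_d)$ with pairwise disjoint divisors, and $\Pi$ by its fundamental group. Put
\[ S=\emptyset,\qquad \G=\tG=\Z_l(1)^d,\qquad \chi_f=(\kappa_{f_1},\dots,\kappa_{f_d}), \]
and let $D,D'$ be the total divisors of zeros and of poles. Sections \ref{Module} and \ref{SecControl} apply unchanged. If we fix all the $f_i$ but one and add their zeros and poles to $\Sigma$, we get a subfamily to which Propositions \ref{Irred} and \ref{Unip} apply. Letting an $f_i$ vary for which $\psi$ is nontrivial on the $i$-th factor, the proof of Proposition \ref{Single} shows that each $\psi\neq1$ is not exceptional for almost all $f$.

Let $\mathcal P$ be the sheaf whose stalk is the sum of the fibres of $E[l]$ at the points of $D$ and of $D'$. It extends to a locally constant sheaf on $\ov B^d$, and $\Pi$ maps onto $\pi_1(\ov B^d)$. On the locus where all the $f_i$ equal $1$ we have $D=D'$, and its $nd$ points move freely in a dense open subset of $(C-\Sigma)^{nd}$. So the monodromy of $\mathcal P$ contains $SL_2(\bF_l)^{nd}$, each factor acting on two summands. Fix $\omega\in\bF_{l^2}$ of order $l+1$. Then the open and closed set
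\[ \Pi^\circ=\{h\in\Pi:\ \text{all eigenvalues of $h$ on $\mathcal P$ are }\omega^{\pm1}\} \]
is not empty. Let $\cZ^\circ\subset\cZ$ be the compact set of elements with residue different from $\omega^{\pm1}$.

Over $L=\bF'((\varpi))$, the representation $M_f\otimes_uL$ has a filtration whose quotients are
\[ H_u=H^1\big(C,E[l]\otimes(1+\pi)^{u\chi_f}\big) \]
and the sums of the stalks at the zeros, and at the poles, of those $f_i$ for which the coordinate $u_i$ is $0$. The eigenvalues on these stalks reduce to eigenvalues on $\mathcal P$. Hence, on $\Pi^\circ\times\U\times\cZ^\circ$, the continuous function $\det(z-h_u)$ has the same valuation as $\det(z-h\mid H_u)$.

Given $u_0$, form the words of Proposition \ref{Rare} by letting an $f_i$ vary with $u_{0,i}\neq0$. They act trivially on $\mathcal P$, because $\Delta$ acts on $\mathcal P$ through its action on $E[l]$. So they preserve $\Pi^\circ$. The last two steps of that proof use only the valuation of the determinant. They show that the set of $h\in\Pi^\circ$ with $\det(z-h_u)\equiv0\pmod{\pi^s}$ for some $u\in\U$ and $z\in\cZ^\circ$ has measure tending to $0$.

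Fix $s>N$ for which this measure is less than $\mu(\Pi^\circ)$. Once $\bF_q$ contains a suitable finite field, Theorem \ref{Control} applies, and a positive proportion of the $f$ satisfy two conditions:
\begin{itemize}
\item[{\bf 1.}] $\det(z-G_u)\not\equiv0\pmod{\pi^s}$ for all $u\in\U$ and $z\in\cZ^\circ$;
\item[{\bf 2.}] no $\psi\neq1$ of order $l^m$ with $\phi(l^m)<2s$ is exceptional.
\end{itemize}
Suppose that such an $f$ has an exceptional $\psi\ne1$, with eigenvalue $\zeta^r$ for $\Phi^r$. The characteristic polynomial of $\Phi^r$ on $H^1(C,V\otimes\psi)$ is given by the $L$-function of $E$ twisted by $\psi$, so its coefficients lie in $\Q(\boldsymbol\mu_{l^\infty})$. We may therefore replace the prime-to-$l$ part of $\zeta$ by any root of unity of the same order. Since $\phi(l+1)>2$, we can arrange that its residue is not $\omega^{\pm1}$. Then Theorem \ref{Control} contradicts {\bf 1}.

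So no $\psi\neq1$ is exceptional. As $\G$ is generated by inertia groups at places outside $\Sigma$, the argument of section \ref{CaseK} gives $E(\F_f)=E(F)$. These $f$ are Zariski dense, so they give infinitely many extensions.
\end{proof}

\subsection{Applications}\label{Appl}

\subsubsection{$L$-functions} The proofs give more than the statements on points. In Theorem \ref{Thm1}, for almost all $f$, no character $\psi\neq1$ of the tower is exceptional. This means that
\[ L(A,\psi,1)\neq0 \]
for all $\psi\neq1$ at once, over every finite field of definition. In particular the analytic rank of $A$ is the same over all the global fields $\bF_q(C)(\sqrt[l^m]{f_0f})$. So is the algebraic rank. Hence the rank part of the Birch and Swinnerton-Dyer conjecture holds over all of them as soon as it holds over $\bF_q(C)$.

\subsubsection{Tate-Shafarevich groups} For a layer $F'=k(C')$, the corank of the $l$-primary Selmer group of $A_f$ is $\dim H^1(C',V_f)$. By \eqref{Dim}, all but finitely many characters of $\G$ contribute at least $2(2g-2+2n)\dim A$ to it. So in the families {\bf K} and {\bf T} the Selmer corank grows at least linearly with $[F':F]$. Our theorems show that, for almost all $f$, all of this growth, up to a bounded amount, takes place in the Tate-Shafarevich group.

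\begin{thebibliography}{SGA}
\bibitem[As]{As} Asvin G, \emph{On the variation of Frobenius eigenvalues in a skew-abelian Iwasawa tower}, arXiv:2203.16774.
\bibitem[BL]{BL} A. Bandini, I. Longhi, \emph{Selmer groups for elliptic curves in $\Z_l^d$-extensions of function fields of characteristic $p$}, Ann. Inst. Fourier {\bf 59} (2009).
\bibitem[BR]{BR} L. Berger, S. Rozensztajn, \emph{Decompletion of cyclotomic perfectoid fields in positive characteristic}, Ann. H. Lebesgue {\bf 5} (2022).
\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque {\bf 369} (2015).
\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., GTM 126, Springer, 1991.
\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES {\bf 52} (1980).
\bibitem[SGA]{SGA} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), LNM 569, Springer, 1977.
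\bibitem[DT]{DT} P. Dolce, F. Tropeano, \emph{Mordell-Weil groups over unramified abelian extensions of function fields}, arXiv:2612.22835.
\bibitem[El]{El} J. Ellenberg, \emph{Selmer groups and Mordell-Weil groups of elliptic curves over towers of function fields}, Compositio Math. {\bf 142} (2006).
\bibitem[Ig]{Ig} J. Igusa, \emph{Fibre systems of Jacobian varieties III}, Amer. J. Math. {\bf 81} (1959).
\bibitem[Ka]{Ka} N. Katz, \emph{Twisted $L$-functions and monodromy}, Ann. of Math. Studies 150, Princeton, 2002.
\bibitem[KL]{KL} N. Katz, G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES {\bf 62} (1985).
\bibitem[La]{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES {\bf 65} (1987).
\bibitem[Ma]{Ma} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. {\bf 18} (1972).
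\bibitem[MR]{MR} B. Mazur, K. Rubin, \emph{Diophantine stability}, with an appendix by M. Larsen, Amer. J. Math. {\bf 140} (2018).
\bibitem[Pa]{Pa} A. Pacheco, \emph{Selmer groups of abelian varieties in extensions of function fields}, arXiv:math/0601580.
\bibitem[Ul1]{Ul1} D. Ulmer, \emph{Jacobi sums, Fermat Jacobians, and ranks of abelian varieties over towers of function fields}, Math. Res. Lett. {\bf 14} (2007).
\bibitem[Ul2]{Ul2} D. Ulmer, \emph{$L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields}, Invent. Math. {\bf 167} (2007).
\bibitem[Ul3]{Ul3} D. Ulmer, \emph{Explicit points on the Legendre curve}, J. Number Theory {\bf 136} (2014).
\bibitem[Ve]{Ve} T. N. Venkataramana, \emph{Image of the Burau representation at $d$-th roots of unity}, Ann. of Math. {\bf 179} (2014).
\bibitem[Za]{Za} Yu. Zarhin, \emph{Abelian varieties over fields of finite characteristic}, Cent. Eur. J. Math. {\bf 12} (2014).
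\end{thebibliography}

\end{document}
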